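\documentclass{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{defn}{Definition}[section]
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\al}{\alpha}
\newcommand{\va}{\varepsilon}
\newcommand{\pa}{\partial}
\newcommand{\ud}{\mathrm{d}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sn}{\mathbb{S}^n}
\newcommand{\K}{\mathcal{K}}

\begin{document}

\title{\textbf{A short proof of compactness and existence for the fractional Nirenberg problem}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\tableofcontents

\section{Introduction}

Nirenberg asked which functions $K$ on the round sphere $\Sn$ are scalar curvatures of
conformal metrics. For $n\ge3$, after a normalization, one looks for a positive solution of
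\[
-\Delta v+\tfrac{n(n-2)}4\,v=\tfrac{n(n-2)}4\,Kv^{\frac{n+2}{n-2}}\quad\mbox{on }\Sn .
\]
Kazdan and Warner \cite{KW} found an obstruction to solvability. Existence theorems without
symmetry assumptions go back to Chang and Yang \cite{CY87} for $n=2$ and to Bahri and Coron
\cite{BC} for $n=3$. Compactness of the set of solutions was studied by Chang, Gursky and Yang
\cite{CGY} and Schoen and Zhang \cite{SZ} in low dimensions, and by Li \cite{Li95,Li96} in
higher dimensions, where the flatness of $K$ at its critical points becomes decisive.

The operator on the left is the case $\sigma=1$ of the conformally covariant operators
$P_\sigma$ of order $2\sigma$ (see \cite{Be,GZ}). On $\Sn$, $P_\sigma$ multiplies spherical
harmonics of degree $k$ by $\Gamma(k+\frac n2+\sigma)/\Gamma(k+\frac n2-\sigma)$.
Throughout the paper,
\[
n\ge2,\qquad 0<\sigma<\frac n2,\qquad \al=n-2\sigma,\qquad p=\frac{n+2\sigma}{n-2\sigma}.
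\]
The fractional Nirenberg problem is the equation $P_\sigma v=P_\sigma(1)Kv^p$, $v>0$.
Inverting $P_\sigma$ (see \cite{Be} or \cite[Section 1.1]{JLX3}) turns it into
\begin{equation}\label{main}
v=I(Kv^p),\qquad If(\zeta):=\kappa\int_{\Sn}\frac{f(\eta)}{|\zeta-\eta|^{\al}}\,\ud\eta,
\end{equation}
where $|\cdot|$ is the norm of $\R^{n+1}$ and $\kappa>0$ is fixed by $I1=1$. By a
\emph{solution} we mean a positive continuous function satisfying \eqref{main}.

We give a short proof of the main theorem of Jin, Li and Xiong \cite[Theorem 1.2]{JLX1} and of
its two companions \cite[Theorems 1.3 and 1.4]{JLX1}. (Numbers refer to the arXiv version of
November 2011.)

\begin{thm}\label{thmA}
Let $K\in C^1(\Sn)$ be positive. Assume that each critical point $\xi_0$ of $K$ is the center
of geodesic normal coordinates $y$ in which
\begin{equation}\label{expansion}
K(y)=K(0)+\sum_{j=1}^na_j|y_j|^\beta+R(y),\qquad \nabla R(y)=o(|y|^{\beta-1}),
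\end{equation}
where $\beta=\beta(\xi_0)$ and $a_j=a_j(\xi_0)$ satisfy $\max(1,\al)<\beta<n$, $a_j\ne0$ for
all $j$, and $\sum_ja_j\neq0$. Then there is $C=C(n,\sigma,K)$ such that every solution of
\eqref{main} satisfies
\[
1/C\le v\le C,\qquad\mbox{and also }\ \|v\|_{C^2(\Sn)}\le C\ \mbox{ if }K\in C^{1,1}(\Sn).
\]
Let $m(\xi_0)=\#\{j:a_j(\xi_0)<0\}$. Then \eqref{main} has a solution provided that
\begin{equation}\label{count}
\mathcal D:=\sum_{\nabla K(\xi_0)=0,\ \sum_ja_j(\xi_0)<0}(-1)^{m(\xi_0)}-(-1)^n\ne0 .
\end{equation}
\end{thm}

For $\sigma=1$ this is due to \cite{BC,CGY,SZ} when $n=3$ and to \cite{Li95} when $n\ge4$.
For $0<\sigma<1$ the estimates were proved in \cite{JLX1} and the existence in \cite{JLX2};
all $\sigma\in(0,n/2)$ were treated in \cite{JLX3}. Those papers impose further conditions on
the higher derivatives of $K$ and $R$, which we do not need. The inequality $\beta>1$ is no
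restriction: it is forced by the differentiability of $K$ at $\xi_0$.

The next two theorems concern a larger class of functions. We regard $\nabla K(\zeta)$ as a
vector of $\R^{n+1}$ orthogonal to $\zeta$.

\begin{defn}
For $\beta\ge1$ and $A\ge1$, let $\K(\beta,A)$ be the set of $K\in C^1(\Sn)$ such that
$1/A\le K\le A$, $|\nabla K|\le A$ and
\begin{equation}\label{flat}
|\nabla K(\zeta)-\nabla K(\xi)|\le\tfrac12|\nabla K(\xi)|+A|\zeta-\xi|^{\beta-1}
\quad\mbox{for all }\zeta\ne\xi\mbox{ in }\Sn .
\end{equation}
\end{defn}

For $\beta=1$, \eqref{flat} follows from a bound on $\nabla K$. For $\beta>1$ it follows from
the condition $(*)'_\beta$ used in \cite{JLX1}; see Lemma \ref{lem:star}.

\begin{thm}\label{thmB}
Let $K\in\K(\beta,A)$ with $\beta\ge\al$. There is $C=C(n,\sigma,\beta,A)$ such that every
solution of \eqref{main} satisfies
\[
\max_{\Sn}v\cdot\min_{\Sn}v\le C\qquad\mbox{and}\qquad\int_{\Sn}v^{\frac{2n}{n-2\sigma}}\le C .
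\]
\end{thm}

Under condition $(*)'_{n-2\sigma}$, the energy bound is in \cite{SZ,Li95} for $\sigma=1$ and in
\cite{JLX1,JLX3} for the other orders. For $\sigma=1$, inequalities of the first kind are due
to Schoen when $K$ is constant (see \cite{LZ}) and to Chen and Lin \cite{CL} when $K$ is flat.

For a M\"obius transformation $\varphi$ of $\Sn$, write
$T_\varphi v=|\det\ud\varphi|^{\al/2n}\,v\circ\varphi$.

\begin{thm}\label{thmC}
Let $K_i\in\K(\beta,A)$ with $\beta>\al$, and let $v_i$ solve \eqref{main} with $K=K_i$.
Suppose that $v_i(\xi_i)=\max v_i\to\infty$, and put $c_i=K_i(\xi_i)^{1/(p-1)}$. Then there are
M\"obius transformations $\varphi_i$ with $\varphi_i(\xi_i)=\xi_i$ and
$|\det\ud\varphi_i(\xi_i)|^{\al/2n}=(c_iv_i(\xi_i))^{-1}$ such that
\[
\|c_iT_{\varphi_i}v_i-1\|_{C^0(\Sn)}\to0 .
\]
\end{thm}

Under condition $(*)'_\beta$, this was shown in \cite{CGY,SZ,Li95} for $\sigma=1$ and in
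\cite{JLX1,JLX3} for the other orders. The proof in \cite{JLX1} normalizes $K_i(\xi_i)=1$.
Without that normalization the factor $c_i$ is needed, as constant $K_i$ show.

The proof in \cite{JLX1} follows the scheme of \cite{SZ,Li95}. One selects all the peaks of a
solution, obtains first a rough and then a sharp bound near an isolated simple blow up point,
proves that isolated blow up points are simple, separates the peaks, and finally shows that
there is only one. The simplest earlier proof known to us, in \cite{JLX3}, works with
\eqref{main} in place of the extension problem but keeps this scheme, as does the recent CR
analogue \cite{QTW}.

We examine only one point, a global maximum point $\xi$ of $v$, and replace the scheme by one
comparison with a barrier. Three observations make this possible.
\begin{enumerate}
\item In the Pohozaev identity on a spherical cap, the interaction of the cap with its
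complement is positive. It therefore bounds the potential of all the mass $Kv^p$ lying outside,
however that mass is distributed. If the center of the cap is moved slightly from $\xi$ against
$\nabla K(\xi)$, the term containing $\nabla K(\xi)$ has a good sign and need not be estimated.
\item Since $v\le v(\xi)$ everywhere, this bound on the mass already prevents $v$ from touching
the barrier.
\item The energy is at most $\max v\int v^p$, so bounding it requires no count of peaks.
\end{enumerate}
Our estimates for $1-\mu+\mu K$ are uniform in $\mu\in(0,1]$. Existence then follows from a
homotopy to $\mu=0$, without the perturbation theorem of \cite{JLX2}.

Several ingredients are borrowed. The Pohozaev identity for integral equations on Euclidean
balls, and the splitting of a potential into near and far parts, are used in \cite{JLX3}.
Applying a Pohozaev identity at the largest radius on which a bubble controls the solution is
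an idea found in Druet \cite{Dr}. The closest arguments we know are the first contact proofs of
Harnack inequalities for autonomous critical $p$-Laplace equations by Qin and Zhang \cite{QZ}
and Zhang \cite{Zh}; the latter also rules out concentration at the contact point by a
potential estimate. A weight that blows up at the boundary of a ball is the familiar device for
selecting points in Schoen's inequality (see \cite{LZ}). The center of mass condition and the
Lagrange multiplier in Section \ref{sec:exist} come from Chang and Yang \cite{CY91} and Li
\cite{Li95}.

Apart from standard facts on Riesz potentials and degree theory, we quote one result: the
classification of the solutions with $K\equiv1$ by Chen, Li and Ou \cite{CLO} and Li
\cite{Li04}, on which \cite{JLX3} also relies. No lemma of \cite{JLX1,JLX2,JLX3} is used.

Section \ref{sec:prelim} fixes notation and proves the Pohozaev identity. Section
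\ref{sec:blowup} contains the whole blow up analysis. The a priori estimates are deduced in
Section \ref{sec:est} and the existence statement in Section \ref{sec:exist}. The Appendix
compares \eqref{flat} with condition $(*)'_\beta$.

\section{Preliminaries}\label{sec:prelim}

Integrals without a stated domain are over $\Sn$. The letters $c,C$ denote positive constants
which, along a sequence, do not depend on the index.

\subsection{The integral equation}

The operator $I$ maps the H\"older space $C^s(\Sn)$ boundedly into $C^{s'}(\Sn)$ whenever
$s\ge0$ and $s'<s+2\sigma$ (see \cite[Chapter V]{St}). In particular it is compact on
$C^0(\Sn)$. By iteration, solutions of \eqref{main} are $C^1$ if $K\in C^1$, whatever the sign
of $K$. If $K\in C^{1,1}$ they are $C^2$, with a norm controlled by $\|K\|_{C^{1,1}}$, $\max v$
and $1/\min v$.

Suppose that $1/A\le K\le A$. Since $|\zeta-\eta|\le2$,
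\begin{equation}\label{minmass}
\min v\ge\kappa\,2^{-\al}A^{-1}\int v^p .
\end{equation}
Also $\max v\le A(\max v)^p$, so $\max v\ge c$. An upper bound for $v$ gives a H\"older bound,
hence $\int v^p\ge c$, and hence a positive lower bound for $v$. Thus all the estimates of
Theorem \ref{thmA} follow from the upper bound.

The kernel of $I$ lies in $L^q$ for $q<n/\al$, so H\"older's inequality gives
\begin{equation}\label{bct}
Ig_i\to1\mbox{ uniformly}\quad\mbox{if }|g_i|\le C\mbox{ and }g_i\to1\mbox{ a.e.}
\end{equation}

\subsection{Conformal maps and bubbles}

For $\xi\in\Sn$, $x\in T_\xi\Sn\cong\R^n$ and $0<t\le1$, let
\[
F_\xi(x)=\frac{4x+(4-|x|^2)\xi}{4+|x|^2},\qquad U(x)=\Big(1+\frac{|x|^2}4\Big)^{-\al/2},
\qquad\varphi_{\xi,t}(F_\xi(x))=F_\xi(tx).
\]
The map $F_\xi$ is an inverse stereographic projection. Its Jacobian is $U^{p+1}$, and
$|F_\xi(x)-\xi|\le|x|$. The dilation $\varphi_{\xi,t}$ is a M\"obius transformation fixing
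$\pm\xi$. With $d=|\zeta-\xi|$, define the bubble
\[
V_{\xi,t}(\zeta)=\Big(\frac{t}{t^2+(1-t^2)d^2/4}\Big)^{\al/2}.
\]
One checks that $T_{\varphi_{\xi,t}}v=(v/V_{\xi,t})\circ\varphi_{\xi,t}$, that
$V_{\xi,t}\ge t^{\al/2}$, and that
\begin{equation}\label{bubble}
\frac{t^{\al/2}}{(t+d)^\al}\le V_{\xi,t}\le\frac{Ct^{\al/2}}{(t+d)^\al},\qquad
\int d^{\,s}\,V_{\xi,t}^{p+1}\le C_st^s\quad(0\le s<n).
\end{equation}

A M\"obius map with Jacobian $J$ multiplies $|\zeta-\eta|$ by $(J(\zeta)J(\eta))^{1/2n}$.
Changing variables, we get for bounded $g$
\begin{equation}\label{conf}
T_\varphi I(gv^p)=I\big((g\circ\varphi)(T_\varphi v)^p\big).
\end{equation}
In the same way, if $v$ solves \eqref{main}, then $u=U\cdot(v\circ F_\xi)$ solves
\begin{equation}\label{euclid}
u(x)=\kappa\int_{\R^n}\frac{k(y)u(y)^p}{|x-y|^\al}\,\ud y,\qquad k=K\circ F_\xi .
\end{equation}

\begin{thm}[\cite{CLO,Li04}]\label{liouville}
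Every positive continuous solution of \eqref{euclid} with $k\equiv1$ has the form
$t^{-\al/2}U((x-x_0)/t)$ with $t>0$ and $x_0\in\R^n$. Consequently, every solution of
\eqref{main} with $K\equiv1$ is one of the $V_{\xi,t}$.
\end{thm}

\subsection{A Pohozaev identity on spherical caps}

\begin{prop}\label{prop:poh}
Let $K\in C^1(\Sn)$, let $v$ solve \eqref{main}, and put $f=Kv^p$. For $e\in\Sn$ let
$X(\zeta)=(e\cdot\zeta)\zeta-e$ be the tangential part of $\zeta-e$, and let $B$ be a spherical
cap centered at $e$. Then
\begin{multline}\label{poh}
\int_B(\zeta-e)\cdot\nabla K\,v^{p+1}
+n\kappa\int_B\int_{\Sn\setminus B}\frac{|\eta-e|^2-|\zeta-e|^2}{|\zeta-\eta|^{\al+2}}
f(\zeta)f(\eta)\,\ud\eta\,\ud\zeta\\
=\int_{\pa B}|X|\,Kv^{p+1}.
\end{multline}
Moreover, the Kazdan--Warner identity holds:
\begin{equation}\label{KW}
\int v^{p+1}\nabla K=0\quad\mbox{in }\R^{n+1}.
\end{equation}
\end{prop}

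\begin{proof}
Let $N=|\zeta-\eta|^2+\va$ and $v_\va(\zeta)=\kappa\int N^{-\al/2}f(\eta)\,\ud\eta$. The map
$f\mapsto v_\va$ commutes with rotations and $f\in C^1$, so $v_\va\to v$ in $C^1$ as $\va\to0$.
From $X\cdot\nabla_\zeta N=2e\cdot(\eta-\zeta)+(e\cdot\zeta)(N-\va)$ we obtain
\[
X\cdot\nabla v_\va+\frac\al2(e\cdot\zeta)v_\va
=\frac{\al\kappa}2\int\frac{2e\cdot(\zeta-\eta)+\va\,e\cdot\zeta}{N^{\al/2+1}}f(\eta)\,\ud\eta .
\]
Multiply by $f(\zeta)$, integrate over $B$, and let $\va\to0$. On the right, the term with the
factor $\va$ tends to zero by dominated convergence. The other term is antisymmetric in
$(\zeta,\eta)$, so $B\times B$ contributes nothing. On $B\times(\Sn\setminus B)$ it is dominated
by $C|\zeta-\eta|^{-\al-1}$, which is integrable there because $\al<n$. On the left,
$\operatorname{div}X=n\,e\cdot\zeta$ and $p+1=2n/\al$ give
\[
f\Big(X\cdot\nabla v+\frac\al2(e\cdot\zeta)v\Big)=\frac\al{2n}K\operatorname{div}(v^{p+1}X).
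\]
Integrating by parts and using $2e\cdot(\zeta-\eta)=|\eta-e|^2-|\zeta-e|^2$ yields
\eqref{poh}. With $B=\Sn$ the same computation gives $\int e\cdot\nabla K\,v^{p+1}=0$ for every
$e$.
\end{proof}

\section{Blow up analysis at the maximum point}\label{sec:blowup}

In this section $\max(1,\al)\le\beta<n$, $K_i\in\K(\beta,A)$, and $v_i$ are corresponding
solutions such that, for a fixed $\xi\in\Sn$,
\begin{equation}\label{setting}
K_i(\xi)=1,\qquad \max v_i=v_i(\xi)=t_i^{-\al/2},\qquad t_i\to0 .
\end{equation}
We take $i$ large and usually omit it. We write
\[
d(\zeta)=|\zeta-\xi|,\quad V=V_{\xi,t},\quad\varphi=\varphi_{\xi,t},\quad
w=T_\varphi v=(v/V)\circ\varphi,\quad f=Kv^p .
\]

\begin{lem}\label{lem:profile}
We have $w\to1$ locally uniformly on $\Sn\setminus\{-\xi\}$. Equivalently, $v/V\to1$ uniformly
on $\{d\le Lt\}$ for each fixed $L$.
\end{lem}

\begin{proof}
The function $u(x)=U(x)w(F_\xi(x))=t^{\al/2}U(tx)v(F_\xi(tx))$ satisfies $u\le u(0)=1$. It
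solves \eqref{euclid} with $k(x)=K(F_\xi(tx))$, and $k\to1$ locally uniformly. Split the
integral in \eqref{euclid} at $|y|=L$. The inner parts are equicontinuous because $ku^p\le A$.
The outer part is at most $1$ at the origin, so its gradient is at most $C/L$ on
$\{|x|\le L/2\}$. Hence any subsequence has a further subsequence converging locally uniformly
to some $u_\infty$. Letting $L\to\infty$ we find
\[
u_\infty(x)=\kappa\int_{\R^n}\frac{u_\infty(y)^p}{|x-y|^\al}\,\ud y+h
\]
with a constant $h\ge0$. Since $u_\infty\ge h$ and the integral is finite, $h=0$. Since
$u_\infty\le u_\infty(0)=1$, Theorem \ref{liouville} gives $u_\infty=U$.
\end{proof}

We now introduce the barrier. Let $r=r_i$ be the smaller of $3$ and the infimum of
$d+t^{1/2}(v-2V)^{-1/\al}$ over the set $\{v>2V\}$ (so $r=3$ if this set is empty). Then
\begin{equation}\label{barrier}
v\le2V+\frac{t^{\al/2}}{(r-d)^\al}\quad\mbox{on }\{d<r\}.
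\end{equation}
If $r<3$, the infimum is attained, so equality holds in \eqref{barrier} at some point $\zeta_*$
with $d(\zeta_*)<r$. Lemma \ref{lem:profile} shows that $r/t\to\infty$. Therefore, by
\eqref{barrier} and \eqref{bubble},
\begin{equation}\label{inner}
v\le(2+2^\al)V\quad\mbox{on }E:=\{d\le r/2\}.
\end{equation}
The functions $(K\circ\varphi)\,w^p\,\mathbf 1_{\varphi^{-1}(E)}$ are thus uniformly bounded,
and they tend to $1$ on $\Sn\setminus\{-\xi\}$. By \eqref{conf} and \eqref{bct},
\begin{equation}\label{innerpot}
I(f\mathbf 1_E)=(1+o(1))V\quad\mbox{uniformly on }\Sn .
\end{equation}
The Pohozaev identity controls the mass outside $E$.

\begin{lem}\label{lem:tail}
With $\delta=(t/r)^{2\sigma}+r^\al t^{\beta-\al}$, we have
\[
\int_{\Sn\setminus E}f\,d^{-\al}\le C\delta\,t^{\al/2}r^{-\al}.
\]
\end{lem}

\begin{proof}
Let $g=|\nabla K(\xi)|$, and let $D$ be a large constant to be fixed below. Choose $e$ with
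$|e-\xi|=Dt$ on the great circle leaving $\xi$ in the direction $-\nabla K(\xi)$ (in any
direction if $g=0$). Then $(\xi-e)\cdot\nabla K(\xi)\ge\frac34Dtg$. We apply \eqref{poh} to
$B=\{|\zeta-e|<r/4\}$ and estimate its three terms. Since $r/t\to\infty$, we have
$\{d\le t\}\subset B\subset E$, and $r/8\le d\le r/2$ on $\pa B$.

For the first term, \eqref{flat} gives
\begin{align*}
(\zeta-e)\cdot\nabla K(\zeta)
&\ge\tfrac34Dtg-gd-(d+Dt)\big(\tfrac12g+Ad^{\beta-1}\big)\\
&=g\big(\tfrac14Dt-\tfrac32d\big)-A(d+Dt)d^{\beta-1}.
\end{align*}
By Lemma \ref{lem:profile}, $v\ge ct^{-\al/2}$ on $\{d\le t\}$, so $\int_Bv^{p+1}\ge c$. By
\eqref{inner} and \eqref{bubble}, $\int_Bd^{\,s}v^{p+1}\le Ct^s$ for $s=1,\beta-1,\beta$. These
constants do not depend on $D$. Fix $D$ so large that
$\int_B(\frac14Dt-\frac32d)v^{p+1}\ge0$. Then the first term is at least $-Ct^\beta$.

The integrand of the second term is nonnegative, so we may keep only the region
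$d(\zeta)\le t$, $\eta\notin E$. There the kernel equals $(1+o(1))d(\eta)^{-\al}$. Since
$\int_{\{d\le t\}}f\ge ct^{\al/2}$, the second term is at least
$ct^{\al/2}\int_{\Sn\setminus E}f\,d^{-\al}$.

On $\pa B$ we have $|X|\le r$ and $v^{p+1}\le Ct^nr^{-2n}$, so the boundary term is at most
$C(t/r)^n$. Altogether,
\[
t^{\al/2}\int_{\Sn\setminus E}f\,d^{-\al}\le C\big((t/r)^n+t^\beta\big)=C\delta\,(t/r)^\al .
\qedhere
\]
\end{proof}

\begin{prop}\label{prop:key}
We have $\liminf r_i>0$. If $\beta>\al$, then $r_i=3$ for all large $i$.
\end{prop}

\begin{proof}
If either statement fails, then $r<3$ and $\delta\to0$ along a subsequence. At the contact
point $\zeta_*$ put $\rho=r-d(\zeta_*)\in(0,r]$ and $h=t^{\al/2}\rho^{-\al}$, so that
\begin{equation}\label{contact}
v(\zeta_*)=2V(\zeta_*)+h .
\end{equation}
Because $\xi$ is a global maximum point, $h\le t^{-\al/2}$, that is, $t\le\rho$.

Fix $\theta\in(0,\frac12)$. Split $\Sn\setminus E$ into the set $E'$ where
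$|\eta-\zeta_*|<\theta\rho$ and the remainder $E''$. On $E'$ we have $d>r/2\ge\rho/2$ and
$r-d>\rho/2$, so \eqref{barrier} and \eqref{bubble} give $v\le Ch$. Hence
\[
I(f\mathbf 1_{E'})(\zeta_*)\le Ch^p(\theta\rho)^{2\sigma}
=C\theta^{2\sigma}(t/\rho)^{2\sigma}h\le C\theta^{2\sigma}h .
\]
On $E''$ we have $d(\eta)\le r+|\eta-\zeta_*|\le\frac{2r}{\theta\rho}|\eta-\zeta_*|$. Hence, by
Lemma \ref{lem:tail},
\[
I(f\mathbf 1_{E''})(\zeta_*)\le C\Big(\frac r{\theta\rho}\Big)^\al\int_{\Sn\setminus E}f\,d^{-\al}
\le C\theta^{-\al}\delta\,h .
\]
Adding \eqref{innerpot}, we obtain
\[
v(\zeta_*)\le(1+o(1))V(\zeta_*)+C(\theta^{2\sigma}+\theta^{-\al}\delta)\,h
\]
with $C$ independent of $\theta$. For small $\theta$ and then large $i$, this contradicts
\eqref{contact}.
\end{proof}

\section{Estimates on the sphere and proofs of the compactness theorems}\label{sec:est}

Any sequence of solutions with $K_i\in\K(\beta,A)$ and $v_i(\xi_i)=\max v_i\to\infty$ can be
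brought to the form \eqref{setting}. Indeed, rotate $\xi_i$ to $\xi$ and replace $(K_i,v_i)$ by
$(K_i/K_i(\xi_i),\,c_iv_i)$, where $c_i=K_i(\xi_i)^{1/(p-1)}$. This replaces $A$ by $A^2$. We
may also assume $\beta<n$, since \eqref{flat} remains true, with a larger $A$, when $\beta$ is
decreased.

\begin{proof}[Proof of Theorem \ref{thmB}]
Suppose that $\max v_i\cdot\min v_i\to\infty$ along a sequence. Then $\max v_i\to\infty$, and we
may assume \eqref{setting}. Evaluating \eqref{inner} at a point with $d=r/2$ gives
$\min v\le Ct^{\al/2}r^{-\al}$. So $\max v\cdot\min v\le Cr^{-\al}$, which is bounded by
Proposition \ref{prop:key}. This contradiction proves the first estimate. By \eqref{minmass},
\[
\int v^{p+1}\le\max v\int v^p\le C\max v\cdot\min v\le C .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmC}]
We take $\varphi_i=\varphi_{\xi_i,t_i}$ with $t_i^{-\al/2}=c_iv_i(\xi_i)$, and may assume
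\eqref{setting}. By Proposition \ref{prop:key}, $r=3$. Since $d\le2$, \eqref{barrier} gives
$v\le2V+t^{\al/2}\le3V$ on the whole sphere, that is, $w\le3$. By Lemma \ref{lem:profile} and
\eqref{bct}, $w=I((K\circ\varphi)w^p)\to1$ uniformly.
\end{proof}

From now on $K$ is as in Theorem \ref{thmA}, and $K_\mu=1-\mu+\mu K$. Given a critical point
$\xi_0$, use the axes of the normal coordinates, followed by $\xi_0$, as a basis of
$\R^{n+1}$. Let
\[
q(y)=\beta\big(a_1|y_1|^{\beta-1}\operatorname{sgn}y_1,\ \dots,\
a_n|y_n|^{\beta-1}\operatorname{sgn}y_n,\ 0\big).
\]
This map is continuous and homogeneous of degree $\beta-1$, so \eqref{expansion} implies
\begin{equation}\label{grad}
\nabla K(\zeta)=q(\zeta-\xi_0)+o(|\zeta-\xi_0|^{\beta-1})\quad\mbox{as }\zeta\to\xi_0 .
\end{equation}
In particular $|\nabla K(\zeta)|\le C|\zeta-\xi_0|^{\beta-1}$ on $\Sn$, and
$|\nabla K(\zeta)|\ge c|\zeta-\xi_0|^{\beta-1}$ near $\xi_0$. So there are finitely many
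critical points. Let $\beta_0>\max(1,\al)$ be the least of their exponents.

\begin{lem}\label{lem:class}
There is $A$ such that $K_\mu\in\K(\beta_0,A)$ for all $\mu\in[0,1]$.
\end{lem}

\begin{proof}
It is enough to prove \eqref{flat} for $K$. If it fails for every $A$, there are points with
\[
|\nabla K(\zeta_i)-\nabla K(\xi_i)|>\tfrac12|\nabla K(\xi_i)|+i\,|\zeta_i-\xi_i|^{\beta_0-1}.
\]
Then $|\zeta_i-\xi_i|\to0$, so the left side tends to zero. Along a subsequence, $\xi_i$
therefore tends to a critical point $\xi_0$. Let $\beta=\beta(\xi_0)$ and
$\ell_i=\max(|\xi_i-\xi_0|,|\zeta_i-\xi_0|)$. The left side is $O(\ell_i^{\beta-1})$, which
forces $|\zeta_i-\xi_i|=o(\ell_i)$. By \eqref{grad} the left side is then
$o(\ell_i^{\beta-1})$, while $|\nabla K(\xi_i)|\ge c\ell_i^{\beta-1}$. This is a contradiction.
\end{proof}

Each point of the open unit ball of $\R^{n+1}$ has the form $b=(1-t)\xi$ with $0<t\le1$ and
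$\xi\in\Sn$. The map $\varphi_b:=\varphi_{\xi,t}$ depends continuously on $b$, and $\varphi_0$
is the identity. For positive $w\in C^0(\Sn)$, define
\[
Z(b,w)=\int w^{p+1}\,(\nabla K)\circ\varphi_b=\int(T_{\varphi_b}^{-1}w)^{p+1}\,\nabla K
\in\R^{n+1}.
\]
The next lemma will serve for both compactness and existence.

\begin{lem}\label{lem:Z}
Let $\xi_i\in\Sn$, $t_i\to0$, $s_i\in[0,1]$ and $w_i\to1$ uniformly. Put
$Z_i=Z((1-t_i)\xi_i,w_i)$, and suppose that
\begin{equation}\label{parallel}
(1-s_i)Z_i+s_i\nabla K(\xi_i)\in\R\,\xi_i .
\end{equation}
Then, along a subsequence, $\xi_i$ tends to a critical point $\xi_0$, and $\xi_i\cdot Z_i$ is
nonzero with the sign of $-\sum_ja_j(\xi_0)$.
\end{lem}

\begin{proof}
Passing to a subsequence, let $\xi_i\to\xi_0$ and $s_i\to s$. Identify $T_{\xi_i}\Sn$ with
$T_{\xi_0}\Sn=\R^n$ by rotations tending to the identity, and put
$\zeta_i(x)=F_{\xi_i}(t_ix)$. Then
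\[
Z_i=\int_{\R^n}\nabla K(\zeta_i(x))\,(1+o(1))\,U^{p+1}\,\ud x
\]
with $o(1)$ uniform in $x$. Moreover $|\zeta_i(x)-\xi_i|\le t_i|x|$ and
$(\zeta_i(x)-\xi_i)/t_i\to x$. Thus $Z_i\to|\Sn|\nabla K(\xi_0)$, and \eqref{parallel} shows that
$\xi_0$ is a critical point.

Let $\beta=\beta(\xi_0)$ and $\ell_i=t_i+|\xi_i-\xi_0|$. We may assume that
$(\xi_i-\xi_0)/\ell_i\to z\in\R^n$ and $t_i/\ell_i\to\tau$, where $|z|+\tau=1$. By \eqref{grad},
$\ell_i^{1-\beta}\nabla K(\zeta_i(x))$ tends to $q(z+\tau x)$ and is bounded by
$C(1+|x|)^{\beta-1}$. Since $\beta<n$, the function $(1+|x|)^\beta U^{p+1}$ is integrable, so
dominated convergence applies here and below. Multiply \eqref{parallel} by $\ell_i^{1-\beta}$
and pass to the limit. As $q$ is orthogonal to $\xi_0$, we get
\[
(1-s)\int_{\R^n}q(z+\tau x)\,U^{p+1}\,\ud x+s\,q(z)=0 .
\]
Now $q_j$ is an odd, strictly monotone function of $y_j$ alone, and $U$ is even. So the $j$-th
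components of the integral and of $q(z)$ both have the sign of $a_jz_j$. It follows that $z=0$
and $\tau=1$. Finally, $\xi_i\cdot\nabla K(\zeta)=-(\zeta-\xi_i)\cdot\nabla K(\zeta)$, whence
\[
t_i^{-\beta}\,\xi_i\cdot Z_i\to-\int_{\R^n}x\cdot q(x)\,U^{p+1}\,\ud x
=-\beta\sum_ja_j\int_{\R^n}|x_1|^\beta U^{p+1}\,\ud x .\qedhere
\]
\end{proof}

\begin{prop}\label{prop:bound}
There is $C=C(n,\sigma,K)$ such that $1/C\le v\le C$ for every $\mu\in(0,1]$ and every solution
of $v=I(K_\mu v^p)$.
\end{prop}

\begin{proof}
As noted in Section \ref{sec:prelim}, only the upper bound needs proof. Suppose that
$\max v_i\to\infty$ for some $\mu_i\in(0,1]$. By Lemma \ref{lem:class} and the proof of Theorem
\ref{thmC}, there are $\xi_i$ and $t_i\to0$ such that
$w_i=c_iT_{\varphi_{\xi_i,t_i}}v_i\to1$ uniformly. Since $\nabla K_{\mu_i}=\mu_i\nabla K$,
\eqref{KW} says that $Z((1-t_i)\xi_i,w_i)=0$. This contradicts Lemma \ref{lem:Z} with $s_i=0$.
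\end{proof}

\begin{proof}[Proof of the compactness part of Theorem \ref{thmA}]
Take $\mu=1$ in Proposition \ref{prop:bound}. The $C^2$ bound follows from the regularity
estimates in Section \ref{sec:prelim}.
\end{proof}

\section{Proof of the existence part of Theorem \ref{thmA}}\label{sec:exist}

We first compute a finite dimensional degree. The count on the shell below is the argument
behind Morse's index formula \cite{Mo}.

\begin{lem}\label{lem:deg}
There is $t_0>0$ such that $Z(b,1)\ne0$ for $1-t_0\le|b|<1$. The Brouwer degree of
$Z(\cdot,1)$ on $\{|b|<1-t_0\}$ with respect to $0$ is the number $\mathcal D$ in
\eqref{count}.
\end{lem}

\begin{proof}
Choose $\nu\in C^0(\Sn)$ equal to $-\sum_ja_j(\xi_0)$ near each critical point $\xi_0$, and let
$Y(\xi)=\nabla K(\xi)+\nu(\xi)\xi$. For all small $t$,
\[
(1-s)Z((1-t)\xi,1)+sY(\xi)\ne0\quad\mbox{for all }\xi\in\Sn,\ s\in[0,1].
\]
Otherwise Lemma \ref{lem:Z} would apply to a sequence of zeros with $t_i\to0$. Then
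$\xi_i\cdot Z_i$ and $\xi_i\cdot Y(\xi_i)=\nu(\xi_i)$ would be nonzero and of the same sign, so
no convex combination of them could vanish.

It remains to find the degree of $Y/|Y|:\Sn\to\Sn$. On the shell $1\le\varrho\le2$ consider the
vector field
\[
\varrho\,\xi\mapsto\nabla K(\xi)+\big((\varrho-1)\nu(\xi)+\varrho-2\big)\xi .
\]
On the outer sphere it equals $Y$. On the inner sphere it is homotopic to $-\xi$, which has
degree $(-1)^{n+1}$. It has exactly one zero over each critical point $\xi_0$ with
$\nu(\xi_0)>0$, and no others. Near such a zero the radial component is an increasing function
of $\varrho$ alone, so the index of the zero equals that of $\nabla K$ at $\xi_0$. By
\eqref{expansion} the latter is the index of $q$ at the origin of $\R^n$, namely
$(-1)^{m(\xi_0)}$. Summing the indices gives $\deg(Y/|Y|)-(-1)^{n+1}=\mathcal D+(-1)^n$, as
required.
\end{proof}

\begin{proof}[Proof of the existence part of Theorem \ref{thmA}]
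For positive $w\in C^0(\Sn)$, $\Lambda\in\R^{n+1}$ and $|b|<1$, let
\[
\Phi_{\mu,s}(w,\Lambda,b)=
\begin{pmatrix}
w-I\big(((K_\mu+\Lambda\cdot\zeta)\circ\varphi_{sb})\,w^p\big)\\[1mm]
\int w^{p+1}\zeta\\[1mm]
Z(b,\,1-s+sw)
\end{pmatrix}.
\]
We move $(\mu,s)$ along segments from $(1,1)$ to $(0,1)$ and then to $(0,0)$. This is a
homotopy of compact perturbations of the identity on the closure of
\[
\mathcal O_L=\{1/L<w<L,\ |\Lambda|<1,\ |b|<1-1/L\}\subset
C^0(\Sn)\times\R^{n+1}\times\R^{n+1}.
\]

\medskip
\noindent\emph{Step 1: all zeros lie in $\mathcal O_L$ if $L$ is large.}
Let $(w,\Lambda,b)$ be a zero and put $v=T_{\varphi_{sb}}^{-1}w$. By \eqref{conf},
$v=I((K_\mu+\Lambda\cdot\zeta)v^p)$, so \eqref{KW} gives
\[
\mu\int v^{p+1}\nabla K+\int v^{p+1}\nabla(\Lambda\cdot\zeta)=0 .
\]
The first term vanishes: either $\mu=0$, or $s=1$ and the integral is $Z(b,w)=0$. Taking the
scalar product with $\Lambda$ gives $\int v^{p+1}|\nabla(\Lambda\cdot\zeta)|^2=0$. Hence
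$\Lambda=0$ and $v=I(K_\mu v^p)$.

Suppose that $\mu>0$, so that $s=1$. Then $1/C\le v\le C$ by Proposition \ref{prop:bound}. The
second equation reads $\int v^{p+1}\varphi_b^{-1}=0$. For $b=(1-t)\xi$, we have
$\int|\varphi_b^{-1}+\xi|\to0$ as $t\to0$, uniformly in $\xi$. Therefore $t\ge c$, and
$w=(v/V_{\xi,t})\circ\varphi_b$ lies between two fixed positive constants.

Suppose that $\mu=0$. Then $w=I(w^p)$, so $w=V_{\xi',t'}$ by Theorem \ref{liouville}. If
$t'<1$, then $w$ is a strictly increasing function of $\xi'\cdot\zeta$, which contradicts
$\int w^{p+1}\zeta=0$. So $w=1$. The third equation becomes $Z(b,1)=0$, and Lemma
\ref{lem:deg} gives $|b|<1-t_0$.

\medskip
\noindent\emph{Step 2: the degree at $(\mu,s)=(0,0)$.}
The map $\Phi_{0,0}$ is the Cartesian product of $Z(\cdot,1)$ and
\[
\Psi(w,\Lambda)=\Big(w-I\big((1+\Lambda\cdot\zeta)w^p\big),\ \int w^{p+1}\zeta\Big).
\]
By the argument of Step 1, the only zero of $\Psi$ is $(1,0)$. An element $(\phi,\Lambda)$ of
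the kernel of $\Psi'(1,0)$ satisfies
\[
\phi-pI\phi=I(\Lambda\cdot\zeta),\qquad\int\phi\,\zeta=0 .
\]
On spherical harmonics of degree $k$, $I$ is multiplication by
$\prod_{j=0}^{k-1}\frac{2j+n-2\sigma}{2j+n+2\sigma}$, which equals $1/p$ exactly when $k=1$.
Projecting the first equation onto degree one gives $\Lambda=0$. Then $\phi$ has degree one,
and the second equation gives $\phi=0$. So the zero is nondegenerate and has index $\pm1$.

\medskip
The homotopy and product properties of the Leray--Schauder degree (see \cite{De}), together
with Lemma \ref{lem:deg}, now give
\[
\deg(\Phi_{1,1},\mathcal O_L,0)=\deg(\Phi_{0,0},\mathcal O_L,0)=\pm\mathcal D\ne0 .
\]
Thus $\Phi_{1,1}$ has a zero $(w,\Lambda,b)$. By Step 1, $v=T_{\varphi_b}^{-1}w$ solves
\eqref{main}.
\end{proof}

\appendix
\section{Appendix: comparison of flatness conditions}

Let $\beta>1$. The condition $(*)'_\beta$ of \cite{JLX1}, with constant $L$ in an open set
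$\Omega$, requires that $K\in C^{[\beta],\beta-[\beta]}(\Omega)$, that
$[\nabla^{[\beta]}K]_{C^{\beta-[\beta]}(\Omega)}\le L$, and that
\begin{equation}\label{star}
|\nabla^sK|\le L|\nabla K|^{\frac{\beta-s}{\beta-1}}\quad\mbox{for }2\le s\le[\beta]
\end{equation}
at the points of $\Omega$ where $\nabla K\ne0$. Inequality \eqref{star} then holds throughout
$\Omega$, by continuity and because $K$ is locally constant in the interior of its critical
set. The following lemma shows that Theorems \ref{thmB} and \ref{thmC} contain
\cite[Theorems 1.3 and 1.4]{JLX1}, with the same dependence of the constants. When $\al\le1$,
Theorem \ref{thmB} applies directly with $\beta=1$.

\begin{lem}\label{lem:star}
Let $K\in C^{1,1}(\Sn)$ be positive and satisfy $(*)'_\beta$ with constant $L$ in
$\Omega=\{|\nabla K|<d_0\}$, where $d_0>0$. Then $K\in\K(\beta,A)$ for some $A$ depending only
on $n$, $\beta$, $L$, $d_0$, $\min K$ and $\|K\|_{C^{1,1}}$.
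\end{lem}

\begin{proof}
Put $g=|\nabla K(\xi)|$ and $\ell=|\zeta-\xi|$. Choose $\ell_0>0$ so small that
$|\nabla K(\zeta)-\nabla K(\xi)|\le d_0/4$ whenever $\ell\le\ell_0$. Then \eqref{flat} is clear
if $\ell\le\ell_0$ and $g\ge d_0/2$. It also holds, for large $A$, if $\ell>\ell_0$. In the
remaining case the geodesic from $\xi$ to $\zeta$ lies in $\Omega$. Taylor's formula along it
and \eqref{star} give
\[
|\nabla K(\zeta)-\nabla K(\xi)|\le Cg\ell
+C\sum_{2\le s\le[\beta]}g^{\frac{\beta-s}{\beta-1}}\ell^{s-1}+C\ell^{\beta-1},
\]
where the first term accounts for the parallel transport of $\nabla K(\xi)$. That term is at
most $g/4$ if $\ell_0$ is small. By Young's inequality, the other terms add up to at most
$g/4+C\ell^{\beta-1}$.
\end{proof}

\end{document}
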